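\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\su}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{\mathfrak b}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\inv}{\operatorname{inv}}
\renewcommand{\phi}{\varphi}

\title{Almost isometric universality at $\aleph_1$ and the continuum
hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study universality among non-separable spaces of cardinality
$\aleph_1$. For almost isometric and for bi-Lipschitz embeddings we
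show:
\begin{enumerate}
\item A universal quasi-metric (that is, not necessarily symmetric)
space of cardinality $\aleph_1$ exists if and only if the continuum
hypothesis holds.
\item If the continuum hypothesis fails, a universal metric space of
cardinality $\aleph_1$ requires $\bb=\aleph_1$, while a universal
partial order of that cardinality requires $\bb>\aleph_1$.
\item A universal ultrametric space of cardinality $\aleph_1$ is
consistent with the failure of the continuum hypothesis.
\end{enumerate}
It follows also that there can be a universal linear order on
$\aleph_1$ when there is no universal partial order.
\end{abstract}

\maketitle

\section{Introduction}

Kojman and Shelah \cite{KS} studied the existence of universal spaces
for almost isometric embeddings in cardinalities below the continuum.
They found a countable universal space. For regular $\lambda$ with
$\aleph_1<\lambda<2^{\aleph_0}$ they showed that no metric space of
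size $\lambda$ contains bi-Lipschitz copies of all ultrametric spaces
of that size. Geschke and Kojman \cite{GK} then proved that a universal
\emph{separable} space of size $\aleph_1<2^{\aleph_0}$ is consistent.
Neither result covers non-separable spaces of size $\aleph_1$.

The same gap occurs for linear orders and for stable unsuperstable
theories \cite{KSorders,KSstable}. The negative proofs code reals into
a structure by club guessing, which ZFC does not provide at $\aleph_1$.
The gap is often real: universal linear orders \cite{Sh100}, graphs
\cite{Sh175} and models of many relational theories \cite{mekler} can
exist in $\aleph_1<2^{\aleph_0}$.

Our main result, Theorem \ref{main}, closes the gap in ZFC for
distances that need not be symmetric: \emph{there is a universal
quasi-metric space of cardinality $\aleph_1$ if and only if CH holds}.
The proof divides according to the value of the bounding number $\bb$.

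Section \ref{bounding} shows that if $\bb>\aleph_1$ then no space of
size $\aleph_1$ is universal even for ultrametric spaces. In Section
\ref{forcing} we see that the hypothesis on $\bb$ cannot be replaced by
the failure of CH: a universal ultrametric space of size
$\aleph_1<2^{\aleph_0}$ can be forced. So the analog at $\aleph_1$ of
the theorem of Kojman and Shelah is independent of ZFC. This is the
only section that uses forcing, and the main result does not depend on
it.

Section \ref{coding} contains the principal argument. If
$\bb=\aleph_1$, a real can be coded in a partial order of size
$\aleph_1$ and recovered from every quasi-metric space of density
$\aleph_1$ in which that order embeds. No club is guessed. The bits of
the real are winding numbers of paths around a hexagon, and these can
be read correctly however thin the relevant club is. One consequence is
that Shelah's consistency theorem for linear orders does not extend, in
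his model, to partial orders.

We do not settle the problem for arbitrary symmetric metric spaces when
$\bb=\aleph_1<2^{\aleph_0}$.

\section{Definitions and preliminaries}

\begin{definition}
\begin{enumerate}
\item A \emph{quasi-metric} on $X$ is a function $d:X^2\to[0,\infty)$
such that $d(x,x)=0$, $d(x,z)\le d(x,y)+d(y,z)$, and
$d^s(x,y)=\max\{d(x,y),d(y,x)\}$ is a metric. It is \emph{positive} if
$d(x,y)>0$ whenever $x\ne y$. It is a \emph{quasi-ultrametric} if
always $d(x,z)\le\max\{d(x,y),d(y,z)\}$.
\item A map $f$ is a \emph{$K$-embedding} if
$K^{-1}d(x,y)\le d(f(x),f(y))\le Kd(x,y)$ for all $x,y$. It is
\emph{bi-Lipschitz} if this holds for some $K$.
\item $X$ is \emph{almost isometrically embedded} in $Y$ if it has a
$K$-embedding into $Y$ for every $K>1$.
\end{enumerate}
\end{definition}

Density, closure and completion refer to $d^s$. Both $d$ and
$K$-embeddings extend to completions.

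A partial order $P$ is regarded as a quasi-ultrametric space, with
$d(p,q)=0$ if $p\le q$ and $d(p,q)=1$ otherwise. The zero distances can
be removed:

\begin{fact}\label{positive}
Every infinite partial order $P$ embeds isometrically in the completion
of a positive quasi-ultrametric space of cardinality $|P|$.
\end{fact}

\begin{proof}
For distinct points of $P\times\om$ let
$d((p,n),(q,m))=\max\{d(p,q),2^{-n},2^{-m}\}$, and send $p$ to
$\lim_n(p,n)$.
\end{proof}

\begin{fact}\label{ch}
Under CH, some quasi-metric space of cardinality $\aleph_1$ contains an
isometric copy of every other.
\end{fact}

\begin{proof}
This is the usual construction of a saturated structure. Two spaces are
amalgamated over a nonempty common subspace by taking infima of path
lengths and identifying points at $d^s$-distance $0$. A countable space
has at most $2^{\aleph_0}$ one-point extensions. So under CH an
$\om_1$-chain of countable spaces yields a space which realizes all
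one-point extensions of its nonempty countable subspaces. Any space of
size $\aleph_1$ embeds in it point by point.
\end{proof}

The cardinal $\bb$ is the least size of a subset of $\om^\om$ which is
unbounded under eventual domination. For sequences $x,y$ let
$\Delta(x,y)$ be the first place where they differ ($\infty$ if
$x=y$). The set $\om_1^\om$ carries the ultrametric $2^{-\Delta}$. We
write $\N=\{1,2,\dots\}$.

For $\beta<\delta<\om_1$ with $\delta$ a limit ordinal, fix an
increasing continuous sequence $c_{\beta\delta}:\om+1\to\om_1$ with
$c_{\beta\delta}(0)=\beta$ and $c_{\beta\delta}(\om)=\delta$.

A \emph{chain of models} is a continuous $\in$-chain
$\langle N_\gamma:\gamma<\om_1\rangle$ of countable elementary
submodels of a large $H(\theta)$ which contain the objects under
discussion. \emph{Its club} is
$C=\{\gamma:N_\gamma\cap\om_1=\gamma\}$.

\section{Ultrametric spaces and the bounding number}\label{bounding}

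\begin{theorem}\label{large}
Suppose $\aleph_1\le\kappa<\bb$ and $U_i=(\om_1,d_i)$, $i<\kappa$, are
metric spaces. Some ultrametric space of cardinality $\aleph_1$ has no
bi-Lipschitz embedding into any $U_i$.
\end{theorem}

\begin{proof}
As in \cite{KS}, we use distances to initial segments:
$D_i(u,\gamma)=\inf_{\xi<\gamma}d_i(u,\xi)$. Let $\delta$ be a
countable limit ordinal and write $c_\delta=c_{0\delta}$. Let
$h_{iu\delta}(k)$ be the least $m$ with
$2^{-m}\le D_i(u,c_\delta(k+1))$, or $0$ if there is none. Since
$\kappa<\bb$, there is a strictly increasing $h_\delta$ such that for
all $i$ and $u$,
\[
h_\delta(k)\ge h_{iu\delta}(k)+k\quad\text{for almost all }k.
\]
Define $\eta_\delta\in\om_1^\om$ by $\eta_\delta(m)=c_\delta(k)$, where
$k$ is least with $m<h_\delta(k)$. Let $X\su\om_1^\om$ consist of all
$\eta_\delta$ and all eventually zero sequences.

Suppose $f:X\to U_i$ is a $K$-embedding. Take a chain of models with
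club $C$ and a limit point $\delta$ of $C$. Let $u=f(\eta_\delta)$.

First, $D_i(u,\gamma)>0$ for $\gamma\in C\cap\delta$. Indeed, a ball
with center below $\gamma$ and rational radius which meets $f[X]$ also
meets $f[X\cap N_\gamma]$. So $D_i(u,\gamma)=0$ would put $\eta_\delta$
in the closure of $X\cap N_\gamma$, hence in $\gamma^\om$, which is
false. It follows that $D_i(u,c_\delta(k+1))>0$ for all $k$.

For infinitely many $k$ there is $\gamma\in C$ with
$c_\delta(k)<\gamma\le c_\delta(k+1)$. For such $k$ let $\nu$ be
$\eta_\delta\rest h_\delta(k)$ followed by zeros. Then
$\nu\in N_\gamma$, so $f(\nu)<\gamma$ and
\[
2^{-h_{iu\delta}(k)}\le d_i(u,f(\nu))\le K2^{-h_\delta(k)}.
\]
For large $k$ this contradicts the choice of $h_\delta$.
\end{proof}

\section{A consistency result for ultrametric spaces on
$\aleph_1<2^{\aleph_0}$}\label{forcing}

\begin{theorem}\label{con}
It is consistent that $2^{\aleph_0}=\aleph_2$ and there is an
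ultrametric space of cardinality $\aleph_1$ in which every ultrametric
space of cardinality $\aleph_1$ is almost isometrically embedded.
\end{theorem}

The plan of forcing embeddings while keeping a small set non-meager
comes from \cite{Sh100} and \cite{GK}. The side conditions below are a
form of Baumgartner's finite conditions for adding a club \cite{baum}.

A forcing is \emph{Cohen-preserving} if for every countable
$N\prec H(\theta)$ containing it, every condition $p\in N$ and every
real $c$ which is Cohen over $N$, some $N$-generic extension of $p$
forces that $c$ is Cohen over $N[G]$. We use Shelah's theorem that such
forcings are proper, keep non-meager sets non-meager, and are closed
under countable support iteration (\cite[XVIII.3]{PIF}; see also
\cite{KeSh}). We write $q\le p$ when $q$ is stronger.

Let $V$ satisfy GCH and let $T=(\om_1^\om)^V$. Work in an extension of
$V$ with the same $\om_1$, in which CH holds and $\om^\om\cap V$ is
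non-meager. Let $X\su\om_1^\om$ be a set of strictly increasing
sequences. We shall force an isometric embedding of $X$ into $T$.

Let $\Lambda$ consist of $0$ and the countable limit ordinals. For a
countable limit $\sigma$, let $\CC_\sigma$ be the set of pairs
$(s,\beta)$ with $s\in\om_1^{<\om}$ and $\beta\in\Lambda\cap\sigma$. A
finite or infinite sequence \emph{satisfies} $(s,\beta)$ if it extends
$s$ and all its further entries lie in $[\beta,\sigma)$. Put
$(s',\beta')\le(s,\beta)$ if $s'$ satisfies $(s,\beta)$ and
$\beta'\ge\beta$. The cone below each $e\in\CC_\sigma$ is countable.

Write $H(\om_1)$ as the union of a continuous $\in$-chain
$\langle H_\alpha:\alpha<\om_1\rangle$ of countable elementary
submodels of $(H(\om_1),\in,T)$. Call $t$ \emph{$\sigma$-generic over
$H_\alpha$} if $\sigma\in H_\alpha$ and $t$ is the union of the stems
of an $H_\alpha$-generic filter on the cone below some
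$e\in\CC_\sigma\cap H_\alpha$.

For any $\sigma,e\in H_\alpha$ there is such a $t$ in $T$. To see this,
label $\om^{<\om}$ in $V$ by conditions, with $e$ at the root, so that
the successors of each node list all extensions of its label. Comeager
many branches generate $H_\alpha$-generic filters, and one of them lies
in $V$.

A \emph{promise} is a pair $(a,\gamma)\in\om_1^{<\om}\times\Lambda$. A
pair $(x,t)$ \emph{obeys} it if either $a\not\su x$, or
$x(m)<\gamma\iff t(m)<\gamma$ for all $m\ge|a|$.

A condition in $\PP_X$ consists of finitely many \emph{triples}
$(x,t,\alpha)\in X\times T\times\om_1$, finitely many promises and
finitely many pairwise disjoint \emph{side intervals}
$[\delta,\e]\su\om_1$, such that:
\begin{enumerate}
\item In each triple, $x\in H_\alpha$, $t$ is $(\sup x)$-generic over
$H_\alpha$, and $(x,t)$ obeys all the promises.
\item Distinct triples $(x,t,\alpha)$, $(x',t',\alpha')$ have
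$x\ne x'$, $\alpha\ne\alpha'$ and $\Delta(x,x')=\Delta(t,t')$. If
$\alpha'<\alpha$ then $(x',t',\alpha')\in H_\alpha$.
\item For each side interval $[\delta,\e]$, we have
$H_\delta\cap\om_1=\delta$, and $(\emptyset,\delta)$ is one of the
promises. Each triple with $x\in H_\delta$ belongs to $H_\delta$, and
each other triple has $\alpha\ge\e$.
\end{enumerate}
Conditions are extended by enlarging the three sets. By CH,
$|\PP_X|=\aleph_1$.

Say that $(x,t)$ \emph{fits} $q$ if it obeys the promises of $q$ and
$\Delta(x,x')=\Delta(t,t')$ for all triples $(x',t',\alpha')$ of $q$.

\begin{lemma}\label{fit}
Suppose $x\in X$ is not the first entry of a triple of $q$. There is
$(s,\beta)\in\CC_{\sup x}$ such that $(x,t)$ fits $q$ for every
$t\in\om_1^\om$ which satisfies $(s,\beta)$. Moreover, $\beta\ge\gamma$
for every promise $(a,\gamma)$ of $q$ with $\gamma<\sup x$, and each
$s(m)$ either occurs in $q$ or is less than $x(m)+\om$.
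\end{lemma}

\begin{proof}
Choose a triple $(x',t',\alpha')$ of $q$ with $m_0=\Delta(x,x')$
largest; if there are no triples let $m_0=0$. Put
$s\rest m_0=t'\rest m_0$. Choose $s(m_0)\in[x(m_0),x(m_0)+\om)$
different from $t''(m_0)$ for all triples $(x'',t'',\alpha'')$ of $q$.
Let $\beta$ be the largest $\gamma<\sup x$ in a promise $(a,\gamma)$ of
$q$, or $0$. Continue with $s(m)=x(m)$ until $x(m)\ge\beta$.

Let $t$ satisfy $(s,\beta)$. Its first $m_0+1$ entries give the right
values of $\Delta$. The promises are obeyed at places $m<m_0$ because
$(x',t')$ obeys them. At the other places no ordinal $\gamma$ of a
promise separates $x(m)$ from $t(m)$.
\end{proof}

\begin{lemma}[Density]\label{density}
For each $x\in X$, the conditions which contain a triple
$(x,t,\alpha)$ are dense.
\end{lemma}

\begin{proof}
Suppose $q$ has no such triple. Let $\delta$ be the least left endpoint
of a side interval with $x\in H_\delta$. If there is none, let
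$\delta=\om_1$ and $H_\delta=H(\om_1)$. The pair $e$ given by Lemma
\ref{fit} lies in $H_\delta$, by the promise $(\emptyset,\delta)$.
Choose $\alpha<\delta$ above all side intervals below $\delta$ and
above all $\alpha'<\delta$ from triples of $q$, so that $H_\alpha$
contains $x$, $e$ and the triples of $q$ that lie in $H_\delta$. By
elementarity some $t\in T\cap H_\delta$ is $(\sup x)$-generic over
$H_\alpha$ below $e$. Add $(x,t,\alpha)$ to $q$. The triples outside
$H_\delta$ have third entry at least $\delta$, so the result is a
condition.
\end{proof}

\begin{lemma}\label{preserve}
$\PP_X$ is Cohen-preserving.
\end{lemma}

\begin{proof}
Let $N,p,c$ be given. By elementarity $N$ contains parameters that
define $\PP_X$, and we use these. Let $\delta=N\cap\om_1$, so that
$N\cap H(\om_1)=H_\delta$. Consider the sets $D\cap N$, for dense
$D\su\PP_X$ in $N$, and the sets
\[
\{q\in\PP_X\cap N:q\Vdash c\rest m\in\dot O\text{ for some }m\},
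\]
where $\dot O\in N$ names a dense subset of $\om^{<\om}$. All are dense
in $\PP_X\cap N$, the latter because $c$ is Cohen over $N$. Choose
$\e\ge\delta$ so that they all belong to $H_\e$. Obtain $p^+$ from $p$
by adding $[\delta,\e]$ and $(\emptyset,\delta)$. It suffices to show
that if $E\in H_\e$ is dense in $\PP_X\cap N$, then every $r\le p^+$ is
compatible with a member of $E$.

Let $r_0\in N$ be the part of $r$ that lies in $H_\delta$. List the
other triples of $r$ as $(x_j,t_j,\alpha_j)$, $j<k$, with $\alpha_j$
increasing. If $q\in N$ extends $r_0$ and every $(x_j,t_j)$ fits $q$,
then the union of $q$ and $r$ is a condition. Indeed, the promises of
$r$ outside $H_\delta$ are trivially obeyed by the triples of $q$, and
$\alpha_j\ge\e$ takes care of (2) and (3).

A \emph{demand} on a condition is a statement of one of two forms,
where $a,s\in\delta^{<\om}$ and $\gamma<\delta$:
\begin{itemize}
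\item $[a\mapsto s]$: it has a triple $(x,t,\alpha)$ with $a\su x$ and
$s\su t$;
\item $[a,\gamma]$: it has the promise $(a,\gamma)$.
\end{itemize}
A finite set of demands is \emph{safe} if some extension of $r$ meets
it. We prove by induction on $j\le k$:

\medskip\noindent
$(*)_j$ \emph{For every safe $\mathcal D$ there is $q\in E$ which
extends $r_0$ and meets $\mathcal D$, such that $(x_i,t_i)$ fits $q$
for all $i<j$.}
\medskip

Elementarity and the density of $E$ give $(*)_0$. Assume $(*)_j$, and
let $r'\le r$ meet $\mathcal D$. Write $x=x_j$, $t=t_j$ and
$\sigma=\sup x$.

Suppose first that $\sigma>\delta$, and let $n$ be least with
$x(n)\ge\delta$. By the promise $(\emptyset,\delta)$, we have
$t(m)<\delta$ exactly for $m<n$. Apply $(*)_j$ to $\mathcal D$ together
with $[x\rest n\mapsto t\rest n]$. Then $(x,t)$ fits the resulting $q$:
before place $n$ it agrees with a triple of $q$, and from there on its
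entries exceed all ordinals in $q$.

Now suppose $\sigma\le\delta$. Let $\Gamma$ be the
$H_{\alpha_j}$-generic filter, on the cone below some $e$, which gives
$t$. Let $Z$ be the set of $e'\le e$ for which there is $q$ as in
$(*)_j$ such that $(x,t')$ fits $q$ for every $t'\in\om_1^\om$
satisfying $e'$. This set is downward closed, and it belongs to
$H_{\alpha_j}$ because all its parameters do. We need
$\Gamma\cap Z\ne\emptyset$. By genericity it is enough to find an
extension in $Z$ of each $(s_0,\beta_0)\in\Gamma$.

Choose $n\ge|s_0|$ so that $x(n)\ge\beta_0$ and no other first entry of
a triple of $r'$ extends $a=x\rest n$. Add to $\mathcal D$ the demands
$[a\mapsto t\rest n]$, $[a,\beta_0]$ and, if $\sigma<\delta$, also
$[a,\sigma]$. Since $x(m),t(m)\in[\beta_0,\sigma)$ for $m\ge n$, these
promises can be added to $r'$, so the enlarged set is safe. Take $q$
for it from $(*)_j$, and let $(s,\beta)$ be given by Lemma \ref{fit}
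for $x$ and $q$.

The new demands imply that $s$ extends $t\rest n$, that
$\beta\ge\beta_0$, and that the further entries of $s$ are at least
$\beta_0$. These entries are less than $\sigma$, by the last demand if
$\sigma<\delta$ and by the last clause of Lemma \ref{fit} if
$\sigma=\delta$. Thus $(s,\beta)\le(s_0,\beta_0)$ and $(s,\beta)\in Z$.
This proves $(*)_{j+1}$. Finally, $(*)_k$ gives the required $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{con}]
Iterate the forcings $\PP_X$ and Cohen forcing over $V$, with countable
support, for $\om_2$ steps. At each intermediate stage CH holds and
$\om^\om\cap V$ is non-meager. The iteration is proper and has the
$\aleph_2$-chain condition. With the usual bookkeeping, the final model
satisfies $2^{\aleph_0}=\aleph_2$, and every set of $\aleph_1$ strictly
increasing sequences embeds isometrically in $T$. The restriction to
increasing sequences is harmless, since
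$x\mapsto\langle\sum_{i\le n}(x(i)+1):n<\om\rangle$ preserves $\Delta$.

For rational $K>1$ let $U_K$ be the set of $w\in\om_1^{\mathbb Z}$ with
$w\rest\om\in T$ and $w(n)=0$ for almost all $n<0$. Give it the
ultrametric $K^{-\Delta}$. Its cardinality is $\aleph_1$.

Let $Y$ be an ultrametric space of size $\aleph_1$ with a base point.
For each $n\in\mathbb Z$, number the open balls of radius $K^{-n}$ by
countable ordinals, giving $0$ to the ball of the base point. Sending
each point to the sequence of numbers of its balls is a $K$-embedding
for $K^{-\Delta}$. Moving the non-negative halves of these sequences
isometrically into $T$ gives a $K$-embedding into $U_K$. So the finite
support product of the spaces $U_K$, with any base points and the
maximum metric, is as required.
\end{proof}

\section{Non-symmetric spaces below the continuum}\label{coding}

We turn to the case which Theorem \ref{large} leaves, $\bb=\aleph_1$.

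\begin{theorem}\label{small}
Assume $\bb=\aleph_1$. There are partial orders $P_A$ of cardinality
$\aleph_1$, for $\emptyset\ne A\su\N$, such that for each quasi-metric
space $Q$ of density at most $\aleph_1$, there are at most $\aleph_1$
sets $A$ for which $P_A$ has a bi-Lipschitz embedding into $Q$.
\end{theorem}

We first attach $\aleph_1$ subsets of $\N$ to $Q$. Then we build $P_A$
so that any embedding of it makes $A$ one of them.

\subsection{Extremal extensions}
Fix a dense sequence $\langle u_\xi:\xi<\om_1\rangle$ in $Q$, and let
$Q_\gamma$ be the closure of $\{u_\xi:\xi<\gamma\}$. A real function
$\phi$ is \emph{short} if $\phi(v)\le\phi(u)+d(u,v)$ for all $u,v$ in
its domain.

Given $x\in Q$, $0<\beta<\om_1$ and $W\su\om_1$, define
$\phi=\phi^{x,\beta}_W$ by recursion. For $\xi<\beta$ let
$\phi(u_\xi)=d(x,u_\xi)$. For $\xi\ge\beta$ let
\[
\phi(u_\xi)=
\begin{cases}
\sup_{\eta<\xi}\bigl(\phi(u_\eta)-d(u_\xi,u_\eta)\bigr)
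 &\text{if }\xi\in W,\\
\inf_{\eta<\xi}\bigl(\phi(u_\eta)+d(u_\eta,u_\xi)\bigr)
 &\text{if }\xi\notin W.
\end{cases}
\]
These are the McShane--Whitney formulas. If $\phi$ is short so far, the
supremum is at most the infimum by the triangle inequality, and either
value keeps $\phi$ short. So $\phi$ is well defined and extends by
continuity to a short function on $Q$.

\begin{lemma}\label{ext}
\begin{enumerate}
\item If $W\su W'$ then $\phi^{x,\beta}_{W'}\le\phi^{x,\beta}_W$.
\item $|\phi^{x,\beta}_W(y)-\phi^{x',\beta}_W(y')|\le
d^s(x,x')+d^s(y,y')$.
\item Let $\phi=\phi^{x,\beta}_W$. Then $\phi=d(x,\cdot)$ on $Q_\beta$.
If $\beta\le\gamma<\gamma'$ and $v\in Q_{\gamma'}$, then
\[
\phi(v)=
\begin{cases}
\sup_{\eta<\gamma}\bigl(\phi(u_\eta)-d(v,u_\eta)\bigr)
 &\text{if }[\gamma,\gamma')\su W,\\
\inf_{\eta<\gamma}\bigl(\phi(u_\eta)+d(u_\eta,v)\bigr)
 &\text{if }[\gamma,\gamma')\cap W=\emptyset.
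\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both defining formulas are monotone in the earlier values and commute
with adding a constant, and the first is at most the second. This gives
(1) and (2) by induction and continuity.

The first assertion of (3) follows by continuity. Suppose
$[\gamma,\gamma')\su W$ and let $\psi(v)$ be the displayed supremum.
Then $\psi$ is short, $\psi\le\phi$, and $\psi(u_\eta)=\phi(u_\eta)$
for $\eta<\gamma$. By induction on $\xi\in[\gamma,\gamma')$,
\[
\phi(u_\xi)=\sup_{\eta<\xi}\bigl(\psi(u_\eta)-d(u_\xi,u_\eta)\bigr)
\le\psi(u_\xi).
\]
So $\phi=\psi$ on $Q_{\gamma'}$. The other case is dual.
\end{proof}

\subsection{Winding numbers}
Order $I=3\times(\om+1)$ lexicographically. Let
$\Omega_0,\Omega_1,\dots$ be the sequence of period $6$ which begins
\[
\{0\},\ \{0,1\},\ \{1\},\ \{1,2\},\ \{2\},\ \{2,0\}.
\]
For a sequence $t=(t_1<\dots<t_{6n})$ from $\N$, with $n\in\N$, put
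\[
n(t)=n,\qquad l_t(k)=|\{a:t_a\le k\}|,\qquad
p_t=\{(i,k)\in I:i\in\Omega_{l_t(k)}\}.
\]
Thus $p_t$ records a walk which goes $n$ times around a hexagon, with
steps at the times $t_a$.

\begin{lemma}\label{wind}
If $p_t\su p_{t'}$ then $n(t)=n(t')$.
\end{lemma}

\begin{proof}
The inclusion $\Omega_l\su\Omega_{l'}$ implies
$l-l'\equiv0,\pm1\pmod 6$. Hence $l_t(k)-l_{t'}(k)$ is never $\pm2$.
This difference starts at $0$ and changes by at most $1$ at each step.
So its final value $6(n(t)-n(t'))$ is $0$.
\end{proof}

A \emph{frame} is a sequence
$F=(\beta_0<\delta_0<\beta_1<\delta_1<\beta_2<\delta_2<\beta_3)$ of
nonzero countable limit ordinals. It determines the increasing map
$z_F:I\to\om_1$ given by $z_F(i,k)=c_{\beta_i\delta_i}(k)$. The values
of $z_F$ cut $[\beta_0,\beta_3)$ into half-open intervals, one starting
at each $z_F(j)$. For $p\su I$ let $W_F(p)$ be the union of the
intervals which start at $z_F(j)$ for some $j\in p$.

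We say that a statement holds \emph{for almost all $t$ with $n(t)=n$}
if it holds under the prefix $\forall^\infty t_1\cdots\forall^\infty
t_{6n}$, where $\forall^\infty$ means ``for all but finitely many''.
This defines a proper filter.

\begin{definition}
For $x,y\in Q$, a frame $F$ and a rational $\rho$, let
$\inv(x,y,F,\rho)$ be the set of $n\in\N$ such that
$\phi^{x,\beta_0}_{W_F(p_t)}(y)<\rho$ for almost all $t$ with $n(t)=n$.
\end{definition}

An embedding will control $\phi_W$ only when the endpoints of $W$ lie
in a certain club $C$. The next lemma, together with Lemma
\ref{ext}(1), takes the place of club guessing.

Call $F$ a \emph{$C$-frame} if its entries are limit points of $C$. A
\emph{$C$-set} is then a finite union of intervals
$[\gamma,\gamma')\su[\beta_0,\beta_3)$ with
$\gamma,\gamma'\in C\setminus\{\delta_0,\delta_1,\delta_2\}$. A $C$-set
$W$ \emph{winds $n$ times} if $z_F^{-1}[W]=p_t$ for some $t$ with
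$n(t)=n$.

\begin{lemma}\label{sandwich}
Let $F$ be a $C$-frame and $n\in\N$. For almost all $t$ with $n(t)=n$
there are $C$-sets $W^-\su W_F(p_t)\su W^+$ which both wind $n$ times.
\end{lemma}

\begin{proof}
Write $z=z_F$. Choose an increasing $h:\om\to\om$ such that $C$ meets
$(z(i,k),z(i,h(k))]$ for all $i<3$ and $k<\om$. Put $t_0=0$. Almost all
$t$ satisfy $t_a\ge h(h(t_{a-1}))$ for $1\le a\le6n$. Fix such a $t$.

Let $i_a$ be the only member of $\Omega_{a-1}\triangle\Omega_a$. Inside
$[\beta_i,\beta_{i+1})$, membership in $W_F(p_t)$ switches exactly at
the points $z(i,t_a)$ with $i_a=i$. The $a$th switch can be moved to a
point of $C$ in either of the intervals
\[
\bigl(z(i_a,h(t_{a-1})),\,z(i_a,t_a)\bigr],\qquad
\bigl(z(i_a,t_a),\,z(i_a,h(t_a))\bigr].
\]
Move every switch in one of these ways, and let $t'_a$ be the least $k$
such that $z(i_a,k)$ is at or above the new $a$th switch. Then
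$h(t_{a-1})<t'_a\le h(t_a)$. So $t'$ is increasing, the switches keep
their order, and the resulting $C$-set has preimage $p_{t'}$. To get
$W^+$, move the entrances down and the exits up. To get $W^-$, do the
opposite.
\end{proof}

\subsection{The partial orders}
Assume $\bb=\aleph_1$. Fix an unbounded sequence
$\langle g_\xi:\xi<\om_1\rangle$ of increasing functions $\om\to\N$
which is strictly increasing under eventual domination. Let $r_\xi$ be
the image of $g_\xi$ under an order embedding of the lexicographically
ordered $\om^\om$ into $\R$.

The next lemma is essentially Todorcevic's theorem \cite{todor} that
such a sequence gives an increasing set of reals in the sense of
\cite{AS}. We include the proof.

\begin{lemma}\label{shift}
Let $N\prec H(\theta)$ be countable and contain
$\langle r_\xi:\xi<\om_1\rangle$. Suppose $J\su I$ is finite and
nonempty, $B\in N$ is a subset of $\om_1^J$, and $a\in B$ has no value
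in $N$. For each $\tau\in\{1,-1\}$ there is $b\in B$ with
$\tau(r_{b(j)}-r_{a(j)})>0$ for all $j\in J$.
\end{lemma}

\begin{proof}
Let $B^*\in N$ be the set of members of $B$ for which there is no such
$b$, and suppose $a\in B^*$. By elementarity the ordinals
$\min_j a'(j)$, $a'\in B^*$, are unbounded in $\om_1$. Hence the
functions $\min_j g_{a'(j)}$ form an unbounded family. So there are $k$
and $a_m\in B^*$ with $\min_j g_{a_m(j)}(k)\to\infty$. Pass to a
subsequence on which, for each $j\in J$ and $k'\le k$, the value
$g_{a_m(j)}(k')$ is constant or strictly increasing in $m$. For $k'=k$
it is increasing. Thus $r_{a_0(j)}<r_{a_1(j)}$ for all $j$, so
$a_0$ and $a_1$ cannot both be in $B^*$.
\end{proof}

Let $S$ be the set of restrictions of the maps $z_F$ to initial
segments of $I$, including $\emptyset$ and $I$. Let $\mathcal G$ be the
countable family of subsets of $\R^I$ obtained by confining finitely
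many coordinates to rational open intervals. A \emph{box} is a nonempty
set of the form
\[
Y(s,G)=\{w\in G:w(j)=r_{s(j)}\text{ for all }j\in\operatorname{dom}s\},
\qquad s\in S,\ G\in\mathcal G.
\]

Given a frame $F$, an ordinal $\xi<\om_1$ and $w\in\R^I$, put
$e_w(j)=w(j)-r_{z_F(j)}$ and
\[
e^*_w(i,k)=
\begin{cases}
e_w(i,\om)&\text{if }k=\om\text{ or }|e_w(i,\om)|>1/g_\xi(k),\\
e_w(i,k)&\text{otherwise.}
\end{cases}
\]
The passage to $e^*_w$ lets finitely many coordinates of $w$ determine
infinitely many signs. For nonempty $A\su\N$ let
\[
O^A_{F,\xi}=\{w\in\R^I:\text{for some $t$ with }n(t)\in A,\
e^*_w>0\text{ on }p_t\}.
\]

The boxes and the sets $O^A_{F,\xi}$ form a family of $\aleph_1$
nonempty sets. The order $P_A$ has two elements $Y^-,Y^+$ for each $Y$
in this family, and the following relations only:
\[
Y^-\le Z^-\iff Y\supseteq Z,\qquad
Y^+\le Z^+\iff Y\su Z,
\]
\[
Y^-\le Z^+\iff Y\cap Z\ne\emptyset.
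\]
This is a partial order, since enlarging two intersecting sets keeps
them intersecting.

\begin{lemma}\label{key}
Let $f:P_A\to Q$ be a $K$-embedding. There are a club $C$, a $C$-frame
$F$ and $x,y\in Q$ such that for every $C$-set $W$ which winds $n$
times,
\[
\phi^{x,\beta_0}_W(y)\le0\ \text{ if }n\in A,\qquad
\phi^{x,\beta_0}_W(y)\ge1/K\ \text{ if }n\notin A.
\]
\end{lemma}

\begin{proof}
Take a chain of models containing $f$, $Q$ and the sequences fixed
above. Let $C$ be its club and $F$ a $C$-frame. Write $z=z_F$ and
$v=\langle r_{z(j)}:j\in I\rangle$. The singleton $\{v\}=Y(z,\R^I)$ is
a box. Let $y=f(\{v\}^-)$.

\emph{The choice of $x$.} A \emph{tail} is a set
$J=\{i\}\times[k_0,\om]$ with $k_0<\om$. For $\tau=\pm1$ and $k<\om$,
call $b\in\om_1^J$ a \emph{$(\tau,k)$-shift} if
$\tau(r_{b(j)}-v(j))>0$ for $j=(i,\om)$ and for all $j=(i,k')\in J$
with $k'<k$.

Consider the triples $(J,B,\tau)$ such that $J$ is a tail,
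$B\in N_{\beta_3}$, and $B\su\om_1^J$ contains a $(\tau,k)$-shift for
every $k$. For each triple choose such shifts $b_k$. There are
countably many triples and the $g_\xi$ are unbounded. So we can fix
$\xi$ such that every triple has some $k$ with
\begin{equation}\label{visible}
|r_{b_k(i,\om)}-v(i,\om)|>1/g_\xi(k).
\end{equation}
Let $O=O^A_{F,\xi}$ and $x=f(O^-)$.

\emph{The descent.} Let $W$ be a $C$-set with $z^{-1}[W]=p_t$, and let
$\phi=\phi^{x,\beta_0}_W$. List the $\beta_i$ and the endpoints of $W$
as $\beta_0=\gamma_0<\dots<\gamma_m=\beta_3$. Put
\[
J_l=z^{-1}\bigl[[\gamma_l,\gamma_{l+1})\bigr],\qquad
s_l=z\rest(J_0\cup\dots\cup J_{l-1}).
\]
No $\delta_i$ is an endpoint, so each $J_l$ is a tail or a finite
subset of $3\times\om$. Also $s_l\in N_{\gamma_l}$, since it consists
of whole sequences $c_{\beta_i\delta_i}$ with $\delta_i<\gamma_l$ and
finitely many more ordinals below $\gamma_l$.

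We treat the two cases together. If $n(t)\in A$, let $\tau=1$ and
$Y^*=Y^-$, and call $l$ \emph{active} if
$[\gamma_l,\gamma_{l+1})\su W$. If $n(t)\notin A$, let $\tau=-1$ and
$Y^*=Y^+$, and call $l$ \emph{active} if $[\gamma_l,\gamma_{l+1})$ is
disjoint from $W$.

Fix $\e>0$. We define $\R^I=G_m\supseteq\dots\supseteq G_0$ in
$\mathcal G$, obtaining $G_l$ from $G_{l+1}$ by confining coordinates
in $J_l$ only. Then $Y(s_l,G_l)$ is a box, and
$y_l=f(Y(s_l,G_l)^*)$ belongs to $N_{\gamma_l}$, hence to
$Q_{\gamma_l}$. We arrange that
\begin{equation}\label{step}
\tau\phi(y_{l+1})\le\tau\phi(y_l)+\e,
\end{equation}
and that the following hold for all $w\in G_l$:
\begin{enumerate}
\item[(a)] If $l$ is active and $J_l$ is finite, then $\tau e_w>0$ on
$J_l$.
\item[(b)] If $l$ is active and $J_l=\{i\}\times[k_0,\om]$, then for
some $k$ we have $\tau e_w(i,\om)>1/g_\xi(k)$, and $\tau e_w(i,k')>0$
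whenever $k_0\le k'<k$.
\item[(c)] If $l$ is not active and $J_l=\{i\}\times[k_0,\om]$, then
$|e_w(i,\om)|<1/g_\xi(k_0)$.
\end{enumerate}

Suppose $G_{l+1}$ is given. For $b\in\om_1^{J_l}$ with
$s_l\cup b\in S$, let $Y^b=Y(s_l\cup b,G_{l+1})$ and $y^b=f((Y^b)^*)$.
We first find $b$ such that (a)--(c) hold on $Y^b$ and
\begin{equation}\label{copy}
\tau\phi(y_{l+1})\le\tau\phi(y^b)+\e.
\end{equation}

If $l$ is not active or $J_l$ is empty, take $b=z\rest J_l$. Otherwise
apply Lemma \ref{ext}(3) to $y_{l+1}$. If $\tau=1$, it gives
$\eta<\gamma_l$ and a rational $\rho>d(y_{l+1},u_\eta)$ with
$\phi(u_\eta)-\rho>\phi(y_{l+1})-\e$, and we put
$B=\{b:d(y^b,u_\eta)<\rho\}$. If $\tau=-1$, it gives $\eta<\gamma_l$
and a rational $\rho>d(u_\eta,y_{l+1})$ with
$\phi(u_\eta)+\rho<\phi(y_{l+1})+\e$, and we put
$B=\{b:d(u_\eta,y^b)<\rho\}$.

In both cases every $b\in B$ satisfies \eqref{copy}, because $\phi$ is
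short. Moreover $B\in N_{\gamma_l}$, $z\rest J_l\in B$, and
$z\rest J_l$ has no value below $\gamma_l$. If $J_l$ is finite, Lemma
\ref{shift} gives $b\in B$ as needed for (a). If $J_l$ is a tail, apply
Lemma \ref{shift} to the projections of $B$ to finite subsets of $J_l$.
It shows that $B$ contains a $(\tau,k)$-shift for every $k$. Then
\eqref{visible} gives $b=b_k\in B$ as needed for (b).

Having chosen $b$ (and $k$), we see that (a)--(c) are finitely many
strict inequalities on coordinates in $J_l$. Obtain $G_l$ by confining
these coordinates to small enough rational intervals around the values
$r_{b(j)}$. Then $Y^b\su Y(s_l,G_l)$. So $d(y_l,y^b)=0$ if $\tau=1$,
and $d(y^b,y_l)=0$ if $\tau=-1$. Either way
$\tau\phi(y^b)\le\tau\phi(y_l)$, and \eqref{step} follows.

\emph{The last box.} We claim that $\tau e^*_w(i,k')>0$ whenever
$w\in G_0$ and $(i,k')$ lies in a set $J_{l'}$ with $l'$ active. Let
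$J_l=\{i\}\times[k_0,\om]$ be the tail which contains $(i,\om)$. If $l$
is not active, then $k'<k_0$, so $e^*_w(i,k')=e_w(i,k')$ by (c), and
(a) applies. If $l$ is active, take $k$ from (b). The number
$e_w(i,\om)$ has the right sign, and it is the value of $e^*_w(i,k')$
unless $k'<k$. When $k'<k$, the other possible value $e_w(i,k')$ also
has the right sign, by (a) or (b). This proves the claim.

Now $y_0=f(G_0^*)\in Q_{\beta_0}$, so $\phi(y_0)=d(x,y_0)$.

If $n(t)\in A$, the claim says that $e^*_w>0$ on $p_t$ for $w\in G_0$.
So $G_0\su O$ and $\phi(y_0)=0$. As $y=y_m$, \eqref{step} gives
$\phi(y)\le m\e$.

If $n(t)\notin A$, the claim says that $e^*_w<0$ off $p_t$ for
$w\in G_0$. By Lemma \ref{wind}, $G_0\cap O=\emptyset$. Hence
$O^-\not\le G_0^+$ and $\phi(y_0)\ge1/K$. Since $\{v\}^-\le\{v\}^+$, we
get $\phi(y)\ge\phi(y_m)\ge1/K-m\e$.

In both cases $\e$ was arbitrary, and the lemma follows.
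\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Suppose $P_A$ has a $K$-embedding into $Q$, and take $C,F,x,y$ from
Lemma \ref{key}. By Lemmas \ref{sandwich} and \ref{ext}(1), for almost
all $t$ with $n(t)=n$ the number $\phi^{x,\beta_0}_{W_F(p_t)}(y)$ is at
most $0$ if $n\in A$, and at least $1/K$ if $n\notin A$. Choose
$\zeta,\zeta'$ with $d^s(x,u_\zeta)+d^s(y,u_{\zeta'})<1/(3K)$, and a
rational $\rho$ between $1/(3K)$ and $2/(3K)$. By Lemma \ref{ext}(2),
\[
A=\inv(u_\zeta,u_{\zeta'},F,\rho).
\]
The right side depends only on $Q$, its dense sequence and
$(\zeta,\zeta',F,\rho)$. There are $\aleph_1$ such quadruples.
\end{proof}

\subsection{Universality}

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item The continuum hypothesis.
\item There is a quasi-metric space of cardinality $\aleph_1$ in which
every quasi-metric space of cardinality $\aleph_1$ is almost
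isometrically embedded.
\item There is a quasi-metric space of cardinality $\aleph_1$ which
contains a bi-Lipschitz copy of every positive quasi-ultrametric space
of cardinality $\aleph_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fact \ref{ch} gives (2) from (1), and (3) is weaker than (2). Let $Q$
be as in (3). Every ultrametric space of size $\aleph_1$ has a
bi-Lipschitz embedding into $(Q,d^s)$, so $\bb=\aleph_1$ by Theorem
\ref{large}. By Fact \ref{positive}, every $P_A$ has a bi-Lipschitz
embedding into the completion of $Q$. Theorem \ref{small} now gives
$2^{\aleph_0}=\aleph_1$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item If $\bb=\aleph_1<2^{\aleph_0}$, then for any family of fewer than
$2^{\aleph_0}$ partial orders of size $\aleph_1$, some partial order of
size $\aleph_1$ embeds in none of them.
\item If there are both a universal partial order and a bi-Lipschitz
universal metric space of size $\aleph_1$, then CH holds.
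\item It is consistent that there is a universal linear order of size
$\aleph_1$ but no universal partial order of size $\aleph_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Order embeddings are isometric, so (1) follows from Theorem
\ref{small}. Together with Theorem \ref{large} it gives (2). Shelah's
model with a universal linear order of size $\aleph_1<2^{\aleph_0}$
\cite[\S4]{Sh100} has a non-meager set of size $\aleph_1$ (see
\cite[3.6]{Sh457}). So it satisfies $\bb=\aleph_1$, and (1) applies.
\end{proof}

Kojman and Shelah represented bi-Lipschitz embeddability in regular
cardinalities above $\aleph_1$ by inclusion between sets of reals. When
$\bb=\aleph_1$, Theorem \ref{small} does the same for quasi-metric
spaces of size $\aleph_1$. Assign to $Q$ the set of all $A$ such that
$P_A$ has a bi-Lipschitz embedding into $Q$. This assignment is order
preserving, and its values have size at most $\aleph_1$. Disjoint
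unions of the orders $P_A$ show that every family of $\aleph_1$
nonempty subsets of $\N$ is contained in one of its values.

By Theorem \ref{con}, symmetric ultrametric spaces cannot replace the
quasi-ultrametric ones in Theorem \ref{main}. Asymmetry enters in Lemma
\ref{key}, where passing from $Y^b$ to a larger box costs nothing, so
that arbitrarily long descents are possible. The following case
remains.

\begin{problem}
Is it consistent with $\bb=\aleph_1<2^{\aleph_0}$ that some metric
space of cardinality $\aleph_1$ is universal, for almost isometric or
for bi-Lipschitz embeddings, among all metric spaces of that
cardinality?
\end{problem}

\end{document}
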